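# The singular spectral shift function and the resonance index: a proof by finite-rank splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azamov proved that the singular spectral shift function, as a function of the coupling constant, jumps at each resonance point by the resonance index. We give a one-page proof. A Riesz projection splits the sandwiched resolvent into a finite-rank part and a part without resonances. The first part contributes finitely many Poisson kernels, whose signs add up to the index. The contribution of the second part converges uniformly and gives the absolutely continuous spectral shift. The proof needs no residue calculation, no contour deformation and no scattering theory.

## 1. Introduction

Let $H_s=H_0+sV$, where $H_0$ is self-adjoint and $V$ is self-adjoint and of trace class. Azamov [2] decomposed the spectral shift function as $\xi=\xi^{\rm ac}+\xi^{\rm sing}$ and proved that $\xi^{\rm sing}$ is integer-valued. (He writes $\xi^{(a)}$ and $\xi^{(s)}$.) In [1, Theorem 3.7] he identified the integer:
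$$
\xi^{\rm sing}(\lambda;H_b,H_a)=\sum_{a<r<b}\operatorname{ind}_{\rm res}(\lambda;H_r,V). \tag{1}
$$
The sum is over the resonance points $r$. All terms are defined in Section 2.

### Previous proofs

The proof in [1] is sketched again in [3, §6]. The simplest version known to me is the "short proof" of Azamov and Daniels [4, §4], which also covers relatively trace class perturbations; see also [8]. These proofs study
$$\varphi_y(s)=\pi^{-1}\operatorname{Tr}\big(V\operatorname{Im}(H_s-\lambda-iy)^{-1}\big)$$
in three stages.

- **(a)** Continue $\varphi_y$ meromorphically to complex $s$, and compute its residues at the resonance points and at their complex conjugates.
- **(b)** Deform the interval $[a,b]$ around these poles, and let $y\downarrow0$ on the deformed contour.
- **(c)** Show that $\varphi_0$ has no real poles, so that the contour can be moved back.

Stage (c) needs a separate argument, because the operators that make up $\varphi_0$ can have poles of any order. It is obtained from stationary scattering theory. In [1] it is imported from [2]. In [4] it is deferred to Theorem 5.7 of that paper, on the derivative of the scattering matrix.

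There is also a second route. One identifies $-\xi^{\rm sing}$ with the singular $\mu$-invariant [2, 4], and then computes that invariant by applying the argument principle to the eigenvalues of the scattering matrix [5].

### What is new

Formula (1) is Azamov's; the contribution here is the proof. The single splitting
$$T_y=P_yT_y+(1-P_y)T_y$$
of the sandwiched resolvent replaces all of (a), (b) and (c), and $\varphi_y(s)$ is only ever evaluated at real $s$. Besides elementary properties of compact operators and of the trace, the proof uses one standard result: the stability of isolated eigenvalues. That result is already needed to define the index.

We prove (1) under the hypotheses of [1], at every $\lambda$ for which it is asserted there. There is no restriction on the sign or rank of $V$, or on the multiplicity or Jordan structure of the resonance. The proof also gives the uniform asymptotic formula (6), of which (1) is the integral.

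Sums of Poisson kernels over resonances are familiar from the Breit–Wigner formula. In the coupling variable, a sum over all the poles is used for finite-rank $V$ in [1, §3.3]. Under a trace class hypothesis, [6] writes $\xi$ as the right side of (1) plus the integral of such a sum over the non-real poles. Here we extract only the finitely many poles that become real, and control the remainder as an operator.

Section 2 contains the definitions and the statement, and Section 3 the proof. Section 4 is not used in the proof. It checks that our definitions of $\xi$ and $\xi^{\rm ac}$ agree with the other descriptions given in [1], so that nothing has to be quoted from [1] or [2].

## 2. Definitions and statement

Let $\mathcal H$ and $\mathcal K$ be separable complex Hilbert spaces. Let $H_0$ be self-adjoint in $\mathcal H$, let $F:\mathcal H\to\mathcal K$ be Hilbert–Schmidt, and let $J$ be bounded and self-adjoint on $\mathcal K$. Put $V=F^*JF$ and $H_s=H_0+sV$ for $s\in\mathbb R$. We write $\operatorname{Im}T=(T-T^*)/2i$, and $\|\cdot\|_1$ for the trace norm. Eigenvalues are counted with algebraic multiplicity.

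### Regular points and resonance points

Fix $\lambda\in\mathbb R$. For $y>0$ put
$$T_y(s)=F(H_s-\lambda-iy)^{-1}F^*.$$
Call $s$ *regular* if, as $y\downarrow0$, the operator $T_y(s)$ has a norm limit $T_0(s)$ and $\operatorname{Im}T_y(s)$ converges in trace norm. This is the condition $\lambda\in\Lambda(H_s,F)$ of [1]. Otherwise call $s$ a *resonance point*.

As in the definition of the index in [1], we assume that the line has at least one regular point. After translating $s$, we may assume that $0$ is regular. Put
$$T_y=T_y(0),\qquad A_y=T_yJ\qquad(y\ge0).$$
These operators are compact and norm continuous in $y\in[0,\infty)$.

For $y>0$ the resolvent identity gives $T_y-T_y(s)=sT_yJT_y(s)=sT_y(s)JT_y$. Hence $1+sA_y$ is invertible for every real $s$, and
$$
(1+sA_y)^{-1}=1-sT_y(s)J,\qquad T_y(s)=(1+sA_y)^{-1}T_y. \tag{2}
$$
Next, let $U$ be any bounded operator on $\mathcal K$, let $s$ be real, and put $X=1+sUJ$. Then $UX^*-XU^*=U-U^*$. So if $X$ is invertible,
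$$
\operatorname{Im}(X^{-1}U)=X^{-1}(\operatorname{Im}U)(X^{-1})^*. \tag{3}
$$

If $s$ is regular, then (2) passes to the limit $y=0$, so $1+sA_0$ is invertible. Conversely, if $1+sA_0$ is invertible, then (2), and (3) with $U=T_y$, show that $s$ is regular. The resonance points are therefore the real $r\neq0$ for which $-1/r$ is an eigenvalue of $A_0$. A bounded interval contains only finitely many of them.

### The resonance index

Fix regular points $a<b$, and let
$$\Sigma=\{-1/r:\ r\in(a,b)\text{ is a resonance point}\}.$$
This is a finite set of non-zero eigenvalues of $A_0$. Let $N\ge0$ be their total multiplicity. We use the following standard fact [9, §§III.6.4, IV.3.4–3.5 and II.5.2].

**Stability of isolated eigenvalues.** There are $y_0>0$ and a norm continuous family of Riesz projections $P_y$, $0\le y\le y_0$, with these properties.

- $P_y$ has rank $N$ and commutes with $A_y$.
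- The spectrum of $A_0$ is $\Sigma$ on $\operatorname{ran}P_0$, and $\sigma(A_0)\setminus\Sigma$ on $\ker P_0$.
- The eigenvalues $\alpha_1(y),\dots,\alpha_N(y)$ of $A_y$ on $\operatorname{ran}P_y$ are exactly the eigenvalues of $A_y$ in a fixed small neighbourhood of $\Sigma$ that does not contain $0$. They can be numbered so as to be continuous in $y$.

Put $r_j(y)=-1/\alpha_j(y)$. The numbers $r_j(0)$ are the resonance points in $(a,b)$, repeated according to multiplicity. The numbers $r_j(y)$ are the poles of $s\mapsto(1+sA_y)^{-1}$ into which these points split.

By (2), $r_j(y)$ is not real when $y>0$. So the sign
$$\varepsilon_j=\operatorname{sgn}\operatorname{Im}r_j(y)\in\{1,-1\}$$
does not depend on $y\in(0,y_0]$. The *resonance index* of $r$ is the number of its poles that move up, minus the number that move down:
$$
\operatorname{ind}_{\rm res}(\lambda;H_r,V)=\sum_{j:\ r_j(0)=r}\varepsilon_j. \tag{4}
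$$

### The spectral shift functions

Put
$$\varphi_y(s)=\frac1\pi\operatorname{Tr}\big(J\operatorname{Im}T_y(s)\big).$$
This is defined for all real $s$ if $y>0$, and for regular $s$ if $y=0$. The spectral shift function and its two parts are
$$
\xi(\lambda;H_b,H_a)=\lim_{y\downarrow0}\int_a^b\varphi_y(s)\,ds,\qquad
\xi^{\rm ac}(\lambda;H_b,H_a)=\int_a^b\varphi_0(s)\,ds,\qquad
\xi^{\rm sing}=\xi-\xi^{\rm ac}. \tag{5}
$$
These are the pointwise formulas used in [1, §3.2]. We do not assume that the limit or the second integral exists; this is part of the theorem.

**Theorem.** *Let $a<b$ be regular. Then $\varphi_0$ extends to a real-analytic function on $[a,b]$, and*
$$
\varphi_y(s)=\varphi_0(s)+\frac1\pi\sum_{j=1}^N\frac{\operatorname{Im}r_j(y)}{|s-r_j(y)|^2}+o(1)\qquad(y\downarrow0), \tag{6}
$$
*uniformly in $s\in[a,b]$. The quantities in (5) exist, and (1) holds.*

*In particular, $s\mapsto\xi^{\rm sing}(\lambda;H_s,H_0)$ is locally constant on the set of regular points, and its jump at a resonance point $r$ is $\operatorname{ind}_{\rm res}(\lambda;H_r,V)$.*

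## 3. Proof

Throughout, $(y,s)$ lies in the rectangle $Q=[0,y_0]\times[a,b]$.

**Step 1: the splitting.** Put
$$U_y=(1-P_y)T_y,\qquad X_y(s)=1+sU_yJ=1+s(1-P_y)A_y.$$
The operator $X_y(s)$ is the identity on $\operatorname{ran}P_y$ and equals $1+sA_y$ on $\ker P_y$. It is therefore invertible at *every* point of $Q$: for $y>0$ by (2), and for $y=0$ by the choice of $\Sigma$. Hence $X_y(s)^{-1}$ is uniformly norm continuous on $Q$.

Since $\operatorname{ran}U_y\subset\ker P_y$, formula (2) gives
$$
T_y(s)=K_y(s)+X_y(s)^{-1}U_y,\qquad K_y(s):=(1+sA_y)^{-1}P_yT_y, \tag{7}
$$
whenever $y>0$ or $s$ is regular.

**Step 2: the finite-rank term.** The operator $K_y(s)J=(1+sA_y)^{-1}P_yA_y$ has range in $\operatorname{ran}P_y$. On that $N$-dimensional space its eigenvalues are
$$\frac{\alpha_j(y)}{1+s\alpha_j(y)}=\frac1{s-r_j(y)},$$
and its trace is their sum. Since $J=J^*$, we have $\operatorname{Tr}(J\operatorname{Im}K)=\operatorname{Im}\operatorname{Tr}(KJ)$ for every finite-rank $K$. So (7) and (3) give
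$$
\varphi_y(s)=\frac1\pi\sum_{j=1}^N\frac{\operatorname{Im}r_j(y)}{|s-r_j(y)|^2}+g_y(s), \tag{8}
$$
where
$$
g_y(s)=\frac1\pi\operatorname{Tr}\Big(J\,X_y(s)^{-1}(\operatorname{Im}U_y)\big(X_y(s)^{-1}\big)^*\Big).
$$

**Step 3: the remainder.** The operator
$$\operatorname{Im}U_y=\operatorname{Im}T_y-\operatorname{Im}(P_yT_y)$$
is of trace class, and it converges to $\operatorname{Im}U_0$ in trace norm. The first term converges because $0$ is regular. The second converges because $P_yT_y-P_0T_0$ has rank at most $2N$, so that
$$\|P_yT_y-P_0T_0\|_1\le2N\,\|P_yT_y-P_0T_0\|\to0.$$
Together with Step 1, this shows that $g_y(s)$ is defined on all of $Q$ and that $g_y\to g_0$ uniformly on $[a,b]$. The function $g_0$ is real-analytic, because $X_0(s)^{-1}$ and its adjoint are.

The numbers $r_j(0)$ are real. So at $y=0$ the sum in (8) vanishes, and $\varphi_0(s)=g_0(s)$ for every regular $s$. Thus $g_0$ is the required extension of $\varphi_0$, and (8) becomes (6).

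**Step 4: integration.** For $y>0$ write $r_j(y)=u+iv$. As $y\downarrow0$ we have $u\to r_j(0)\in(a,b)$, and $v\to0$ with constant sign $\varepsilon_j$. Hence
$$
\frac1\pi\int_a^b\frac{v\,ds}{(s-u)^2+v^2}
=\frac1\pi\Big(\arctan\frac{b-u}{v}-\arctan\frac{a-u}{v}\Big)\longrightarrow\varepsilon_j.
$$
Integrating (6) therefore gives
$$\lim_{y\downarrow0}\int_a^b\varphi_y(s)\,ds=\int_a^b\varphi_0(s)\,ds+\sum_{j=1}^N\varepsilon_j.$$
By (4) and (5), this is (1). The statement about jumps follows because the integrals in (5) are additive in the interval. ∎

### Remarks

1. The left side of (1) does not depend on which regular point was taken as the origin. Applying (1) to an interval with a single resonance point shows that the index does not depend on that choice either. This is proved separately in [1, §2].

2. By (6), the measures $\varphi_y(s)\,ds$ converge weakly on $[a,b]$ to
$$\varphi_0(s)\,ds+\sum_r\operatorname{ind}_{\rm res}(\lambda;H_r,V)\,\delta_r.$$
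This gives the formulation $\Phi^{(s)}=\operatorname{ind}_{\rm res}\cdot\,\delta$ of [1, Theorem 3.7].

3. We used the Hilbert–Schmidt property of $F$ only to know that, for $y>0$, $T_y$ is compact and $\operatorname{Im}T_y$ is of trace class. The theorem and its proof therefore hold unchanged in the setting of [4], where $F$ is bounded and $F(H_0-i)^{-1}$ is Hilbert–Schmidt.

4. The remainder is kept as an operator because the eigenvalues of $A_0$ need not be summable. For example, on $\ell^2$ take $H_0=\operatorname{diag}(2^{-k})$, $F=\operatorname{diag}((k2^k)^{-1/2})$, $J=1$ and $\lambda=0$. Then $T_y=\operatorname{diag}\big(k^{-1}(1-i2^ky)^{-1}\big)$ tends in norm to $A_0=\operatorname{diag}(1/k)$. Also $\|\operatorname{Im}T_y\|_1\to0$, because $1/k\to0$ and $\sum_k2^ky/(1+4^ky^2)\le4$. So $0$ is regular.

## 4. Agreement with the other definitions

In [1] the functions $\xi$ and $\xi^{\rm ac}$ are also described as phases of a determinant and as densities of measures. We check that both descriptions agree with (5). The arguments are standard.

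### 4.1. Phases of the scattering determinant

Put $B_y=\operatorname{Im}T_y\ge0$. When $y>0$ or $s$ is regular, put
$$S_y(s)=1-2is\,B_y^{1/2}J(1+sA_y)^{-1}B_y^{1/2}.$$
For $y=0$ this is the stationary formula that defines the scattering matrix $S(\lambda;H_s,H_0)$ in [1], written on $\mathcal K$ and extended by the identity on $\ker B_0$ (compare [5, §1]).

The *$\xi$-invariant* of a path starting at $1$ is the final value of the continuous branch of $-\frac1{2\pi i}\log\det$ that starts at $0$. For regular $b$, the descriptions in [1] are these:

- $\xi(\lambda;H_b,H_0)$ is the $\xi$-invariant of Pushnitski's path [10], namely $S_y(b)$ with $y$ running from $\infty$ to $0$.
- $\xi^{\rm ac}(\lambda;H_b,H_0)$ is the $\xi$-invariant of $S_0(s)$, with $s$ running from $0$ to $b$ and the path extended by continuity through the resonance points.

Let $y>0$. Then $A_y$ is of trace class, and $d(s)=\det(1+sA_y)$ has no real zeros. Its logarithmic derivative is $\operatorname{Tr}((1+sA_y)^{-1}A_y)$, whose imaginary part is $\pi\varphi_y(s)$ by (2). Using $\det(1+CD)=\det(1+DC)$, we get
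$$
\begin{aligned}
\det S_y(b)&=\det\big(1-2ib\,B_yJ(1+bA_y)^{-1}\big)\\
&=\det\big((1+bT_y^*J)(1+bT_yJ)^{-1}\big)\\
&=\overline{d(b)}/d(b)=\exp\Big(-2\pi i\int_0^b\varphi_y(s)\,ds\Big).
\end{aligned} \tag{9}
$$
The last integral is continuous in $y>0$. It tends to $0$ as $y\to\infty$, since $|\varphi_y|\le\|V\|_1/(\pi y)$. So it is the continuous branch along the first path, and the first description agrees with (5).

For regular $b$, the operator $B_yJ(1+bA_y)^{-1}$ converges in trace norm as $y\downarrow0$. Passing to the limit in (9), and using that $\xi-\xi^{\rm ac}$ is an integer by the theorem, we obtain
$$\det S_0(b)=e^{-2\pi i\,\xi(\lambda;H_b,H_0)}=\exp\Big(-2\pi i\int_0^b\varphi_0(s)\,ds\Big).$$
This holds for all $b$ outside a discrete set. By the theorem, the last integral is continuous in $b\in\mathbb R$, and it vanishes at $b=0$. So it is the continuous branch along the second path, and the second description also agrees with (5).

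### 4.2. Densities of averaged spectral measures

Now fix $a<b$ and let $\lambda$ vary. We use three classical results.

- **Fatou's theorem.** The Poisson integral of a finite real measure on $\mathbb R$ converges almost everywhere to the density of its absolutely continuous part.
- **The Birman–Solomyak formula** [7]. Let $E_s$ be the spectral measure of $H_s$, and put $\mu_s(\Delta)=\operatorname{Tr}(VE_s(\Delta))$. Then $\int_a^b\mu_s\,ds$ is absolutely continuous, and its density is Krein's spectral shift function for the pair $H_b,H_a$.
- **The limiting absorption principle** [11, Theorems 6.1.5 and 6.1.9]. Any fixed $s$ is regular for almost every $\lambda$.

Expanding $V$ in its eigenvectors shows that $\mu_s$ has total variation at most $\|V\|_1$. It also shows that the absolutely continuous and singular parts of $\mu_s$ are $\mu_s^{\rm ac}=\operatorname{Tr}(VE_s^{\rm ac}(\cdot))$ and $\mu_s^{\rm sing}=\operatorname{Tr}(VE_s^{\rm sing}(\cdot))$.

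By the spectral theorem, $\varphi_y(s)=\varphi_y(s;\lambda)$ is the Poisson integral of $\mu_s$ at $\lambda+iy$. So $\int_a^b\varphi_y\,ds$ is the Poisson integral of $\int_a^b\mu_s\,ds$. By Fatou's theorem, the function $\xi$ in (5) is almost everywhere the density of this measure, that is, Krein's function.

Next put $\psi(\lambda,s)=\lim_n\varphi_{1/n}(s;\lambda)$ where a finite limit exists, and $\psi=0$ elsewhere. This function is jointly Borel. For each $s$ it is the density of $\mu_s^{\rm ac}$, so $\int|\psi(\lambda,s)|\,d\lambda\le\|V\|_1$. By Fubini's theorem, as in [4, §3], the measure $\int_a^b\mu_s^{\rm ac}\,ds$ has density $\int_a^b\psi(\lambda,s)\,ds$.

For almost every $\lambda$, both $a$ and $b$ are regular. For such $\lambda$ we have $\psi(\lambda,s)=\varphi_0(s;\lambda)$ for all but finitely many $s\in[a,b]$. So this density is the function $\xi^{\rm ac}$ in (5).

Subtracting the two measures and applying (1), we obtain, for every Borel set $\Delta$,
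$$
\int_a^b\operatorname{Tr}\big(VE_s^{\rm sing}(\Delta)\big)\,ds
=\int_\Delta\ \sum_{a<r<b}\operatorname{ind}_{\rm res}(\lambda;H_r,V)\,d\lambda.
$$
This applies to every self-adjoint trace class $V$, with $F=|V|^{1/2}$ and $J=\operatorname{sgn}V$. In particular, it recovers the main theorem of [2]: the singular spectral shift measure has an integer-valued density.
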